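# Bochner–Riesz means below the critical index: convergence for almost every ellipsoid, and the dimension of the exceptional set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\in L^p(\mathbb R^d)$ with $p>2d/(d-1)$. Ryu proved that, after almost every linear change of variables, the subcritical Bochner–Riesz means of $f$ are regular enough for the almost everywhere convergence problem to be posed. We prove that they then converge almost everywhere, for every positive order. We also bound the Hausdorff dimension of the set of exceptional changes of variables. The largest possible dimension is determined for all $4<p<\infty$ in the plane, and at both ends of the range of $p$ in higher dimensions. Finally, we extend Ryu's counterexamples to the critical index, with divergence at every point.

## 1. Introduction

Let $d\ge2$ and $\delta\ge 0$. Let $S_t^\delta$ be the Fourier multiplier operator with symbol $(1-|\xi|^2/t^2)_+^\delta$ and kernel $t^dK^\delta(t\,\cdot)$. Put
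$$p_*=\frac{2d}{d-1},\qquad \delta(d,p)=d\Big(\frac12-\frac1p\Big)-\frac12,\qquad n=\frac{d(d+1)}2-1 .$$

### Previous results

Let $p_*<p<\infty$. Carbery, Rubio de Francia and Vega [1] proved that $S_t^\delta f\to f$ a.e. for all $f\in L^p$ when $\delta>\delta(d,p)$. At $\delta=\delta(d,p)$, Lee and Seeger [7] proved this for $f\in L^{p,1}$, and for $f\in L^p$ after a logarithmic smoothing of the multiplier.

For $\delta\le\delta(d,p)$ the kernel is not in $L^{p'}$. Ryu [9] therefore defines a distribution on $\mathbb R^d\times(0,\infty)$ by
$$S^\delta f(\varphi)=\int\Big(\iint t^dK^\delta(t(x-y))\varphi(x,t)\,dx\,dt\Big)f(y)\,dy .$$
Integration by parts in $t$ shows that the inner integral decreases rapidly in $y$. Hence $S^\delta:L^p\to\mathcal D'$ is continuous for all $p\le\infty$ and $\delta\ge0$, and $S^\delta f$ is the limit in $\mathcal D'$ of the means of the truncations of $f$.

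Call $f$ *admissible*, written $f\in\mathcal C_{p,\delta}$, if $S^\delta f\in L^1_{x,\rm loc}(H^s_{t,\rm loc})$ for some $s>1/2$. In that case $S_t^\delta f(x)$ is a continuous function of $t$ for a.e. $x$.

Let $ST(d)_+$ be the $n$-dimensional group of upper triangular matrices with positive diagonal and determinant one, and let $f_V=f(V^{-1}\cdot)$. Summing $f_V$ over balls amounts to summing $f$ over dilates of an ellipsoid. For $0\le\delta<\delta(d,p)$, Ryu proved:

- **(R1)** $\mathcal C_{p,\delta}\ne L^p$.
- **(R2)** For every $f\in L^p$, $f_V\in\mathcal C_{p,\delta}$ for Haar-a.e. $V$.
- **(R3)** For some $f\in\mathcal C_{p,\delta}$, $S_t^\delta f$ diverges on a set of positive measure.

To my knowledge these are the best results for general $L^p$ functions below the critical index. None of them asserts convergence.

### New results

Let $E_\delta(f)$ be the set of $V\in ST(d)_+$ for which either

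- $f_V\notin\mathcal C_{p,\delta}$, or
- $\delta>0$ and $S^\delta_tf_V$ does not converge a.e. to $f_V$ as $t\to\infty$.

Put $E(f)=\bigcup_{\delta>0}E_\delta(f)$. We write $\dim$ for Hausdorff dimension.

**Theorem 1.** *Let $p_*<p\le\infty$, $0\le\delta\le\delta(d,p)$, $\beta=\delta(d,p)-\delta$ and $f\in L^p(\mathbb R^d)$.*

*(a) We have*
$$\dim E_\delta(f)\le n-\min(p,4)\Big(\frac dp+\delta\Big).$$

*(b) If $\beta<\frac14$ and $\beta-\delta<\frac12-\frac1p$, then*
$$\dim E_\delta(f)\le\frac{2\beta}{1-2(\beta-\delta)_+}.$$

*For $\delta>0$ the same bounds hold for $\bigcup_{\delta'\ge\delta}E_{\delta'}(f)$. In particular, for Haar-a.e. $V$,*
$$S_t^\delta f_V\to f_V\quad\text{almost everywhere, for every }\delta>0 .$$

This strengthens (R2) in two ways: admissibility becomes convergence when $\delta>0$, and measure zero becomes a dimension bound. The next theorem shows that the bounds are sharp in large ranges.

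**Theorem 2.** *Let $p_*<p<\infty$.*

*(a) Under the hypotheses of Theorem 1(b), with $0<\delta<\delta(d,p)$, equality holds for some $f\in L^p$.*

*(b) We have*
$$\max_{f\in L^p}\dim E(f)=\begin{cases}\dfrac{2\delta(d,p)}{1-2\delta(d,p)}&\text{if } d=2,\ p\le8,\ \text{ or }\ d\ge3,\ p\le\frac{2(d-1)}{d-2},\\[3mm] n-\dfrac{4d}p&\text{if }p\ge4d .\end{cases}$$

In the plane this is a complete answer:
$$\max_{f\in L^p(\mathbb R^2)}\dim E(f)=\begin{cases}p/4-1,&4<p\le8,\\ 2-8/p,&8\le p<\infty.\end{cases}$$
For all $d$ and $p_*<p<\infty$, and $\delta$ slightly below the critical index, the largest dimension of $E_\delta(f)$ is exactly $2(\delta(d,p)-\delta)$. At the critical index $E_\delta(f)$ has dimension zero. It need not be empty, by the following extension of (R1) and (R3).

**Theorem 3.** *Let $p_*<p<\infty$ and $0\le\delta\le\delta(d,p)$. Then $\mathcal C_{p,\delta}\ne L^p$. Moreover, there is $f\in L^p$ such that $S^\delta f$ is smooth and $\limsup_{t\to\infty}|S_t^\delta f(x)|=\infty$ for every $x\in\mathbb R^d$.*

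We do not determine $\max\dim E(f)$ when $d\ge3$ and $\frac{2(d-1)}{d-2}<p<4d$. For $\delta=0$ we prove admissibility only.

**Method.** Averaging over $V$ is Ryu's idea. We combine it with a Mellin transform and orthogonality in $x$, which reduce the maximal function to a square function. Part (a) of Theorem 1 then uses the $L^4$ method of Carleson–Sjölin [2] and Hörmander [5]. Part (b) uses an oscillatory version of the $L^2$ arguments of Córdoba [3] and Kaufman [6]. The examples are random sums of Knapp-type wave packets. We use standard oscillatory integral estimates [10, Ch. VIII] and Frostman's lemma [8, Ch. 8] freely.

We write $Q[z]=\langle Qz,z\rangle$. The exponent $L$ is arbitrarily large. Implicit constants never depend on the scales $\rho$ and $\lambda$. A measure $\mu$ is *$\alpha$-Frostman* if every ball of radius $r$ has measure $\lesssim r^\alpha$.

## 2. A square function estimate for fractal measures

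Let $\mathcal Q$ be the set of polynomials
$$q(u)=Q[(1,u)]=1+b\cdot u+B[u],\qquad u\in\mathbb R^{d-1},$$
where $Q$ is positive definite and $Q_{11}=1$. It is an open subset of $\mathbb R^n$. Write $J\phi=(\nabla\phi(0),\nabla^2\phi(0))$. Then
$$q\mapsto J(\log q)=(b,\,2B-bb^T)\quad\text{is a diffeomorphism onto its image.}\tag{2.1}$$

Fix a compact set $\mathcal K\subset\mathcal Q$, a function $0\le\chi\in C_c^\infty(\mathcal Q)$ equal to $1$ near $\mathcal K$, and $C_0\ge1$. Let $\Omega=[-\varepsilon_0,\varepsilon_0]^{d-1}$, with $\varepsilon_0$ small in terms of these data. Let $\rho$ be large, let $\lambda\ge1$ be an integer, and put $R=\lambda\rho$. The notation $|\nu|\sim R$ means $R/C_0\le|\nu|\le C_0R$. Partition $\Omega$ into $\lambda^{d-1}$ congruent cubes $\tau$.

Let $(I,d\iota)$ be a $\sigma$-finite measure space. Suppose we are given, measurably in $\iota$, real numbers $\nu_\iota$ with $|\nu_\iota|\sim R$, cubes $\tau_\iota$, and functions $G_\iota\in L^2(\tau_\iota)$. Set
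$$W(q)=R^{d-1}\int_I\Big|\int q(u)^{i\nu_\iota}G_\iota(u)\,du\Big|^2d\iota,\qquad h(u)=\int_I|G_\iota(u)|^2d\iota .$$

**Proposition 4.** *Let $\mu$ be an $\alpha$-Frostman measure on $\mathcal K$, with $0<\alpha\le n$.*

*(a) For $1\le\ell\le2$,*
$$\int W\,d\mu\lesssim(\log R)\,\rho^{(n-\alpha)/\ell}\|h\|_\ell .$$

*(b) If $\omega,\kappa\ge0$ and $\omega+\kappa\le\min\{\frac12,\alpha(1-\kappa)\}$, then*
$$\int W\,d\mu\lesssim(\log R)\,\lambda^\omega\rho^{d-1-\omega-\kappa}\|h\|_{1/(1-\kappa)} .$$

We begin with estimates for Lebesgue measure.

**Lemma 5.** *Let $TG(q)=\int_\Omega q(u)^{i\nu}a(q,u)G(u)\,du$, where $|\nu|\sim R$ and $|\partial_q^\gamma a|\lesssim_\gamma1$ on $\operatorname{supp}\chi$. Let $T'$ be another such operator, with frequency $\nu'$. Then*
$$\int|TG|^2\chi\,dq\lesssim R^{1-d}\|G\|_2^2,$$
$$\int|TG\cdot T'G'|^2\chi\,dq\lesssim R^{2-2d}\log R\iint\frac{|G(u)|^2|G'(u')|^2}{(|u-u'|+R^{-1/2})^{d-1}}\,du\,du'.$$

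*Proof.* By conjugation we may assume $\nu,\nu'>0$. Put $\vartheta=\nu/(\nu+\nu')$ and $\vartheta'=1-\vartheta$. On $\Omega^2$ use the coordinates $w=\vartheta u+\vartheta'u'$ and $v=u-u'$, and write
$$L_\phi(w,v)=\vartheta\phi(u)+\vartheta'\phi(u').$$
The phase of $TG\cdot T'G'$ is $(\nu+\nu')L_{\log q}$.

Split $\Omega^2$ into $O(\log R)$ regions. The inner region is $\{|v|\le\sigma\}$ with $\sigma=R^{-1/2}$. In each other region, $\sigma<|v|\le2\sigma$ with $\sigma=2^jR^{-1/2}$, $j\ge0$, and $v$ lies in a fixed orthant. For two points $(w,v)$ and $(\tilde w,\tilde v)$ of one region put
$$D=|w-\tilde w|+\sigma|v-\tilde v|,\qquad Y=\Big(w-\tilde w,\ \tfrac{\vartheta\vartheta'}2(vv^T-\tilde v\tilde v^T)\Big).$$
Since $|vv^T-\tilde v\tilde v^T|\sim|v-\tilde v|\,|v+\tilde v|$, we have $|Y|\sim D$ in the outer regions. This also holds in the inner region when $RD\ge4$, because then $|w-\tilde w|\ge D/2$.

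For smooth $\phi$,
$$\nabla_wL_\phi=\nabla\phi(0)+O(\varepsilon_0\|\phi\|_{C^3}),$$
$$\nabla_vL_\phi=\vartheta\vartheta'\big(\nabla\phi(u)-\nabla\phi(u')\big)=\vartheta\vartheta'\nabla^2\phi(0)v+O(\varepsilon_0|v|\|\phi\|_{C^3}).$$
Integrating along the segment between the two points gives
$$L_\phi(w,v)-L_\phi(\tilde w,\tilde v)=\langle J\phi,Y\rangle+O(\varepsilon_0D\|\phi\|_{C^3}).$$
Apply this with $\phi=\partial_q^\gamma\log q$. By (2.1), if $\varepsilon_0$ is small and $RD\ge4$, the function $\Phi(q)=L_{\log q}(w,v)-L_{\log q}(\tilde w,\tilde v)$ satisfies
$$|\nabla_q\Phi|\gtrsim D,\qquad|\partial_q^\gamma\Phi|\lesssim_\gamma D .$$

Expand the square of the contribution of one region and integrate by parts in $q$. The resulting kernel is $O((1+RD)^{-L})$. By Schur's test, the squared $L^2(\chi\,dq)$ norm of this contribution is at most $CR^{2-2d}\sigma^{1-d}$ times the integral of $|G(u)G'(u')|^2$ over the region. Cauchy–Schwarz over the regions gives the second estimate.

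The same computation with $v=\tilde v=0$ gives the kernel bound $(1+R|u-\tilde u|)^{-L}$ for $T^*\chi T$. This proves the first estimate. ∎

*Proof of Proposition 4(a).* Let $u_\iota$ be the centre of $\tau_\iota$. Then $W=\|\mathbf w\|^2_{L^2(I)}$, where
$$\mathbf w(q)_\iota=R^{(d-1)/2}\int\big(q(u)/q(u_\iota)\big)^{i\nu_\iota}G_\iota(u)\,du .$$
For $u\in\tau_\iota$, all $q$-derivatives of $\nu_\iota\log(q(u)/q(u_\iota))$ are $O(R/\lambda)=O(\rho)$. Hence, up to a unimodular factor, each component of $\mathbf w_\gamma=\rho^{-|\gamma|}\partial_q^\gamma\mathbf w$ has the form $R^{(d-1)/2}TG_\iota$, with $T$ as in Lemma 5. Integrate the two estimates of that lemma over $I$ and $I\times I$, and use Young's inequality in the second. We obtain
$$\int\|\mathbf w_\gamma\|^2\chi\,dq\lesssim\|h\|_1,\qquad\int\|\mathbf w_\gamma\|^4\chi\,dq\lesssim(\log R)^2\|h\|_2^2 .$$

Cover $\mathcal K$ by grid cubes $\Delta$ of side $1/\rho$. For $k=1,2$, Sobolev's inequality gives
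$$\sup_\Delta W^k\lesssim\rho^n\sum_{|\gamma|\le n}\int_\Delta\|\mathbf w_\gamma\|^{2k}dq .$$
Put $\Lambda=\rho^{n-\alpha}$. Since $\mu(\Delta)\lesssim\rho^{-\alpha}$,
$$\int W\,d\mu\lesssim\Lambda\|h\|_1,\qquad\int W\,d\mu\lesssim\Big(\int W^2d\mu\Big)^{1/2}\lesssim(\log R)\Lambda^{1/2}\|h\|_2 .$$

For general $\ell$, normalise $\|h\|_\ell=1$ and put $H=\Lambda^{1/\ell}$. Apply the first bound to the family $G_\iota1_{h>H}$ and the second to $G_\iota1_{h\le H}$. The total is
$$\lesssim(\log R)\big(\Lambda H^{1-\ell}+\Lambda^{1/2}H^{1-\ell/2}\big)=2(\log R)\Lambda^{1/\ell}.\qquad∎$$

*Proof of Proposition 4(b).* For $q,q'\in\mathcal K$ put $r=|q-q'|$, $\phi=\log q-\log q'$, and
$$K_\tau(q,q')=\sup_{|\nu|\sim R}\Big|\frac1{|\tau|}\int_\tau e^{i\nu\phi(u)}du\Big| .$$
We claim that
$$K_\tau^2\lesssim\min\Big(1,\frac\lambda{\rho r}\Big),\qquad\sum_\tau|\tau|K_\tau^2\lesssim\frac1{\rho r}.\tag{2.2}$$

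We have $\|\phi\|_{C^3}\lesssim r$, and $|J\phi|\gtrsim r$ by (2.1). As $\varepsilon_0$ is small, there is a unit vector $e$ such that either $|\partial_e\phi|\gtrsim r$ throughout $\Omega$, or $|\partial_e^2\phi|\gtrsim r$ throughout $\Omega$. Slice each $\tau$ into segments parallel to $e$.

In the first case, one integration by parts gives $K_\tau\lesssim\min(1,(\rho r)^{-1})$, which implies (2.2).

In the second case, van der Corput's lemma gives $K_\tau\lesssim\lambda(Rr)^{-1/2}$. This is the first bound in (2.2). Moreover,
$$|\{u\in\Omega:|\partial_e\phi(u)|\le a\}|\lesssim a/r\qquad(a>0),$$
and $\partial_e\phi$ varies by $O(r/\lambda)$ on each cube. So the cubes with $\inf_\tau|\partial_e\phi|\le r/\lambda$ have total measure $O(1/\lambda)$, and they contribute $O(1/(\rho r))$ to the sum. On any other cube, the first derivative test gives $K_\tau\lesssim(\rho|\partial_e\phi(u)|)^{-1}$ for every $u\in\tau$. These cubes contribute
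$$\lesssim\int_\Omega\min\big(1,(\rho|\partial_e\phi|)^{-2}\big)du\lesssim\frac1{\rho r}.$$
This proves (2.2).

Let $N(\tau)$ be the norm on $L^2(\mu)$ of the operator with kernel $K_\tau$. Regard $N$ as a step function on $\Omega$. The unit vectors $|\tau|^{-1/2}1_\tau q^{-i\nu}$, indexed by $q$, have inner products bounded by $K_\tau$. So a $TT^*$ argument for each $\iota$ gives
$$\int W\,d\mu\le R^{d-1}\int_I|\tau_\iota|N(\tau_\iota)\|G_\iota\|_2^2\,d\iota\lesssim\rho^{d-1}\int_\Omega Nh\,du.\tag{2.3}$$

Split the kernel according to the size of $|q-q'|$. By Schur's test, the part with $|q-q'|\le1/\rho$ has norm $\lesssim\rho^{-\alpha}\le\rho^{-\omega-\kappa}$. For dyadic $r$ with $1/\rho\lesssim r\lesssim1$, let $N_r$ be the norm of the part with $|q-q'|\sim r$. By (2.2), Schur's test and the Hilbert–Schmidt bound give, respectively,
$$\|N_r\|_\infty\lesssim r^\alpha\min\Big(1,\frac\lambda{\rho r}\Big)^{1/2},\qquad\|N_r\|_2^2\lesssim\frac{r^{\alpha-1}}\rho .$$
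Since $0\le\omega\le(1-2\kappa)/2$,
$$\|N_r\|_{1/\kappa}\le\|N_r\|_\infty^{1-2\kappa}\|N_r\|_2^{2\kappa}\lesssim r^{\alpha(1-\kappa)-\omega-\kappa}\lambda^\omega\rho^{-\omega-\kappa}\lesssim\lambda^\omega\rho^{-\omega-\kappa}.$$
Sum over the $O(\log\rho)$ values of $r$, and apply Hölder's inequality in (2.3). ∎

## 3. Proof of Theorem 1

The map $V\mapsto Q=V^TV$ is a diffeomorphism of $ST(d)_+$ onto the positive definite matrices of determinant one. Write $K^\delta(x)=k^\delta(|x|)$. For compactly supported $f$,
$$S_t^\delta f_V(Vx)=S^\delta_{t,Q}f(x):=t^d\int k^\delta\big(t\,Q[x-y]^{1/2}\big)f(y)\,dy .$$
We use the Bessel asymptotics
$$k^\delta(r)=r^{-\frac{d+1}2-\delta}\sum_\pm e^{\pm ir}a_\pm(r),\qquad r\ge1.\tag{3.1}$$
Here $a_\pm$ are symbols of order zero, and $a_\pm(r)=a_\pm^0+O(1/r)$ with $a_\pm^0\ne0$.

Assume $\|f\|_p\le1$ and fix an integer $M\ge2$. Let $\mathcal P_M$ be the set of $Q$ of determinant one with all eigenvalues in $[1/M,M]$. Let $\rho\ge\rho_M$ and $\lambda\ge1$ be powers of two, where $\rho_M$ is a large power of two. Put
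$$R=\lambda\rho,\qquad f_\rho=f1_{\rho\le|y|<2\rho},\qquad g(z)=f_\rho(\rho z).$$
Thus $\|g\|_p\le\rho^{-d/p}$. With $C_0=C_0(M)$ chosen in the next proof, define
$$I_\nu(x,Q)=\int Q[z-x/\rho]^{i\nu}g(z)\,dz,\qquad F_{\rho,\lambda}(Q)=R^{d-1}\int_{|x|\le M}\int_{|\nu|\sim R}|I_\nu(x,Q)|^2\,d\nu\,dx .$$
These quantities do not depend on $\delta$.

**Lemma 6.** *Let $\delta\ge0$, $Q\in\mathcal P_M$, $0\le s\le1$ and $\eta\in C_c^\infty(\{|x|<M\}\times(1/M,M))$. Then*
$$\int_{|x|\le M}\sup_{\lambda\le t\le2\lambda}|S^\delta_{t,Q}f_\rho|^2dx\lesssim R^{-2\delta}F_{\rho,\lambda}(Q)+R^{-L},\tag{3.2}$$
$$\|\eta\,S^\delta_{t,Q}f_\rho\|^2_{L^2_xH^s_t}\lesssim\rho^{2s-1-2\delta}F_{\rho,1}(Q)+\rho^{-L}.\tag{3.3}$$

*Proof.* Suppose $t/\lambda\in[1/M,M]$, $|x|\le M$ and $1\le|z|\le2$. Then $w=\log\big((t/\lambda)^2Q[z-x/\rho]\big)$ lies in a compact interval depending only on $M$. Choose $\chi_1\in C_c^\infty(\mathbb R)$ equal to $1$ there, and write
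$$\chi_1(w)\,k^\delta(Re^{w/2})=\int c_R(\nu)e^{i\nu w}d\nu .$$
By (3.1) and van der Corput's lemma, $|c_R(\nu)|\lesssim R^{-\frac{d+2}2-\delta}$. If $C_0(M)$ is large, integration by parts gives $|c_R(\nu)|\lesssim(R+|\nu|)^{-L}$ unless $|\nu|\sim R$. Now
$$S^\delta_{t,Q}f_\rho(x)=(t\rho)^d\int c_R(\nu)(t/\lambda)^{2i\nu}I_\nu(x,Q)\,d\nu ,$$
and $|I_\nu|\lesssim1$. Cauchy–Schwarz in $\nu$ gives (3.2). For $\lambda=1$, Plancherel's theorem in the variable $\log t$ gives (3.3). ∎

**Lemma 7.** *Let $\mu$ be $\alpha$-Frostman on $\mathcal P_M$, with $0<\alpha\le n$, and let $\varepsilon>0$. Then*
$$\int F_{\rho,\lambda}\,d\mu\lesssim R^\varepsilon\rho^{\frac{2(n-\alpha)}{\min(p,4)}-\frac{2d}p}.\tag{3.4}$$
*If $\omega,\kappa$ are as in Proposition 4(b) and $\kappa\le1-2/p$, then*
$$\int F_{\rho,\lambda}\,d\mu\lesssim R^\varepsilon\lambda^\omega\rho^{2\delta(d,p)-\omega-\kappa}.\tag{3.5}$$

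*Proof.* The map $Q\mapsto q=Q[(1,\cdot)]/Q_{11}$ is bi-Lipschitz from $\mathcal P_M$ onto a compact set $\mathcal K\subset\mathcal Q$. Take $\Omega$ as in Section 2. The set $\mathcal P_M$ is rotation invariant. After a finite decomposition and rotations, we may therefore assume that $g$ is supported in a narrow cone about $e_1$. If $\rho_M$ is large, then for $z\in\operatorname{supp}g$ and $|x|\le2M$ we can write
$$z-x/\rho=r(1,u),\qquad r\sim1,\quad u\in\Omega.$$

Tile $\mathbb R^d$ by cubes $\square$ of side $1/\lambda$. Define $I^\square_\nu$ like $I_\nu$, with $g1_\square$ in place of $g$. Consider the phase
$$x\mapsto\nu\big(\log Q[z-x/\rho]-\log Q[z'-x/\rho]\big).$$
The inversion $y\mapsto Qy/Q[y]$ is bi-Lipschitz on annuli. Hence this phase has gradient of size $\sim\lambda|z-z'|$, and its higher derivatives are $O(\lambda|z-z'|)$.

Insert a smooth cutoff in $x$, expand $|\sum_\square I_\nu^\square|^2$, and integrate by parts. Pairs of cubes at distance at least $R^{\varepsilon/(2d)}/\lambda$ contribute $O(R^{-L})$ in total. Cauchy–Schwarz for the remaining pairs gives
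$$\int_{|x|\le M}|I_\nu|^2dx\lesssim R^{\varepsilon/2}\int_{|x|\le2M}\sum_\square|I_\nu^\square|^2dx+R^{-L}.$$

Fix $x$ and put
$$G_{\nu,\square,\tau}(u)=1_\tau(u)\int_0^\infty r^{2i\nu+d-1}(g1_\square)\big(x/\rho+r(1,u)\big)\,dr .$$
Then $I^\square_\nu=Q_{11}^{i\nu}\sum_\tau\int q(u)^{i\nu}G_{\nu,\square,\tau}(u)\,du$, and only $O(1)$ cubes $\tau$ contribute for each $\square$. Therefore
$$R^{d-1}\int_{|\nu|\sim R}\sum_\square|I_\nu^\square|^2d\nu\lesssim W(q),$$
where $W$ is formed with the indices $\iota=(\nu,\square,\tau)$. Plancherel's theorem in $\log r$ gives
$$h(u)\lesssim\int_0^\infty|g(x/\rho+r(1,u))|^2dr .$$
Hence $\|h\|_\ell\lesssim\|g\|_p^2\le\rho^{-2d/p}$ for $1\le\ell\le p/2$. Apply Proposition 4, with $\ell=\min(p,4)/2$ in part (a), and integrate in $x$. For (3.5), note that $1/(1-\kappa)\le p/2$ and $d-1-2d/p=2\delta(d,p)$. ∎

*Proof of Theorem 1.* Let $\alpha\le n$ exceed the claimed bound. If there is no such $\alpha$, there is nothing to prove. Put
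$$\Sigma_M(Q)=\sum_{\rho\ge\rho_M}\sum_\lambda R^{\varepsilon-2\delta}F_{\rho,\lambda}(Q),$$
where $\lambda$ runs over $1,2,4,\dots$ if $\delta>0$, and $\lambda=1$ if $\delta=0$. We claim that for some small $\varepsilon>0$, independent of $M$, we have $\int\Sigma_M\,d\mu<\infty$ for every $\alpha$-Frostman measure $\mu$ on $\mathcal P_M$.

In case (a) this follows directly from (3.4).

In case (b), put $\omega_0=2\min(\beta,\delta)$ and $\kappa_0=2(\beta-\delta)_+$. The hypotheses say that
$$\omega_0+\kappa_0=2\beta<\min\{\tfrac12,\alpha(1-\kappa_0)\},\qquad\kappa_0<1-\tfrac2p .$$
For small $\varepsilon'>0$ we can therefore use (3.5) with $\omega=(\omega_0-\varepsilon')_+$ and $\kappa=\kappa_0+2\varepsilon'$. The terms of $\int\Sigma_M\,d\mu$ are then
$$\lesssim R^{2\varepsilon}\lambda^{\omega-2\delta}\rho^{2\beta-\omega-\kappa}.$$
Here $\omega+\kappa>2\beta$, and $\omega<2\delta$ if $\delta>0$. The claim follows.

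By Frostman's lemma, the Borel set $\bigcup_M\{Q\in\mathcal P_M:\Sigma_M(Q)=\infty\}$ has dimension at most $\alpha$. Let $Q=V^TV$ lie outside this set. We show that $V\notin E_\delta(f)$.

For every large $M$ we have $F_{\rho,\lambda}(Q)\lesssim_{Q,M}R^{2\delta-\varepsilon}$. The function $f^0=f1_{|y|<\rho_M}$ lies in $L^2$ and has compact support, so its means are smooth in $(x,t)$. By (3.3) with $s=\frac12+\frac\varepsilon4$, the series $\sum_\rho\eta\,S^\delta_{t,Q}f_\rho$ converges absolutely in $L^2_xH^s_t$. Since $M$ is arbitrary, $f_V$ is admissible.

Suppose $\delta>0$. By (3.2),
$$\sum_\lambda\sum_{\rho\ge\rho_M}\ \sup_{\lambda\le t\le2\lambda}|S^\delta_{t,Q}f_\rho(x)|<\infty\qquad\text{for a.e. }|x|\le M .$$
For these $x$, $\sum_\rho S^\delta_{t,Q}f_\rho(x)\to0$ as $t\to\infty$. Bochner–Riesz means of positive order of an $L^2$ function converge a.e. (see [1]). Thus $S^\delta_{t,Q}f^0\to f$ a.e. on $\{|x|\le M\}$, and $V\notin E_\delta(f)$.

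Since $F_{\rho,\lambda}$ does not depend on $\delta$, the last two paragraphs apply to every order $\delta'\ge\delta>0$. Letting $\alpha$ decrease proves the dimension bounds. Finally, $E(f)$ is a countable union of sets of dimension less than $n$, so it is Haar-null. ∎

## 4. Proof of Theorem 2

The operator $S^\delta_{t,Q}$ has symbol $(1-A[\xi]/t^2)_+^\delta$ with $A=Q^{-1}$. For any positive definite $A$, let $B^\delta_{t,A}$ be the operator with this symbol. Multiplying $A$ by a constant only rescales $t$. We therefore parametrise $ST(d)_+$ by the positive definite matrices $A$ with $A_{11}=1$.

Fix $2\le m\le d$. Let $\mathcal A_m$ be the set of symmetric matrices whose upper left $m\times m$ block is
$$\begin{pmatrix}1&b\\b&c\end{pmatrix}\oplus I_{m-2},\qquad(b,c)\in[0,1]\times[2,3],$$
and whose other entries are within $1/(10d)$ of those of the identity. These matrices are positive definite. Besides $(b,c)$, they have
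$$e_m=\tfrac12\big(d(d+1)-m(m+1)\big)$$
free parameters.

### 4.1. One scale

Let $\lambda$ be a large integer and let $\rho\ge\lambda$. A *family* is a choice of heights $c_0,\dots,c_\lambda\in[2,3]$. Its rectangles are
$$P_j=\{(b,c):|b-j/\lambda|\le1/\rho,\ |c-c_j|\le\lambda/\rho\}.$$

**Lemma 8.** *For each family there are Schwartz functions $g_{j,v}$, indexed by $0\le j\le\lambda$ and $v\in\mathbb Z^{m-2}$ with $|v|\le\lambda/2$, whose Fourier supports lie in $\{\lambda/2\le|\xi|\le2\lambda\}$ and which satisfy*
$$\Big\|\sum_{j,v}|g_{j,v}|\Big\|_p\lesssim(\lambda/\rho)^{\frac{m-1}2}\rho^{d/p}.\tag{4.1}$$
*Moreover, there is $\varepsilon_1=\varepsilon_1(d)>0$ such that, for every $\delta>0$,*
$$|B^\delta_{\lambda,A}g_{j,v}(x)|\gtrsim(\lambda\rho)^{-\delta}\qquad\text{if }|x|\le\varepsilon_1,\ A\in\mathcal A_m,\ (b,c)\in P_j.\tag{4.2}$$

*Proof.* Put $\bar\xi=(\xi_2,\dots,\xi_m)$ and
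$$A_j[\xi]=\xi_1^2+2(j/\lambda)\xi_1\xi_2+c_j\xi_2^2+\xi_3^2+\dots+\xi_m^2 .$$
Let $\xi_1=\Gamma_j(\bar\xi)$ be the larger root of $A_j[\xi]=\lambda^2$. For $A$ as in (4.2) there is $C_1=C_1(d)$ such that
$$|A[\xi]-A_j[\xi]|\le C_1\lambda/\rho\quad\text{if }|\xi|\le2\lambda,\ |\xi_2|\le1,\ |\xi_l|\le1/\rho\ \ (l>m).\tag{4.3}$$

Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi\ge0$ on $(-\infty,C_1]$ and $\psi=1$ on $[-C_1-2,-C_1-1]$. By a correction supported in $(C_1,\infty)$, arrange that its moments of order at most $d$ vanish. Fix a nonzero function $0\le\phi\in C_c^\infty(-1,1)$. Writing $v=(v_3,\dots,v_m)$, define
$$\widehat g_{j,v}(\xi)=\rho\,\psi\big(\rho(\xi_1-\Gamma_j(\bar\xi))\big)\,\phi(\xi_2)\prod_{l=3}^m\phi(\xi_l-v_l)\prod_{l>m}\rho\,\phi(\rho\xi_l).$$

*Proof of (4.2).* The support of $\widehat g_{j,v}$ has diameter $O(1)$. On it, $A_j[\xi]-\lambda^2$ equals $\xi_1-\Gamma_j$ times a factor in $[\lambda,3\lambda]$. By (4.3), the symbol of $B^\delta_{\lambda,A}$ vanishes where $\rho(\xi_1-\Gamma_j)\ge C_1$. It is at least $(\lambda\rho)^{-\delta}$ where $\rho(\xi_1-\Gamma_j)\le-C_1-1$. Its product with $\widehat g_{j,v}$ is therefore nonnegative, has integral $\gtrsim(\lambda\rho)^{-\delta}$, and has support of diameter $O(1)$. This gives (4.2).

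*Proof of (4.1).* Consider the cube of side $2$ centred at $\bar\xi=(0,v)$. On it, $\lambda\Gamma_j$ minus its affine Taylor polynomial is bounded in $C^\infty$ and has uniformly negative definite Hessian. Put $T=1+|y_1|/\lambda$. Stationary phase and integration by parts give
$$|g_{j,v}(y)|\lesssim|\check\psi(y_1/\rho)|\;T^{-\frac{m-1}2}\Big(1+\frac{|\bar y+y_1\nabla\Gamma_j(0,v)|}T\Big)^{-L}\prod_{l>m}|\check\phi(y_l/\rho)| .$$
The vectors $\nabla\Gamma_j(0,v)=-\big(j/\lambda,\ v/\sqrt{\lambda^2-|v|^2}\big)$ are $\gtrsim1/\lambda$-separated. Hence
$$\sum_{j,v}|g_{j,v}(y)|\lesssim|\check\psi(y_1/\rho)|\Big[(\lambda/|y_1|)^{\frac{m-1}2}+(\lambda/|y_1|)^{m-1}\Big]\lesssim(\lambda/\rho)^{\frac{m-1}2},$$
because $|\check\psi(r)|\lesssim\min(1,|r|^d)$. This is (4.1) for $p=\infty$.

The pointwise bound also gives $\|g_{j,v}\|_1\lesssim\rho^{d-m+1}(\rho/\lambda)^{(m-1)/2}$. There are $O(\lambda^{m-1})$ indices, so (4.1) holds for $p=1$. Hölder's inequality gives the remaining exponents. ∎

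### 4.2. Cantor sets

Let $0<\theta<1$ and $0\le\gamma<1$. Take integers $\lambda_k\ge2^{k^2}$, with $\lambda_1$ large, which increase sufficiently rapidly in terms of $\theta$ and $\gamma$. In particular, $\log\lambda_{k+1}/\log\lambda_k\to\infty$. Put
$$\rho_k=\lambda_k^{1/\theta},\qquad r_k=\lambda_k/\rho_k,\qquad J_k=\lceil\rho_k^\gamma\rceil .$$
At stage $k$ choose $J_k$ families with scales $(\lambda_k,\rho_k)$, and let $U_k$ be the union of all their rectangles. Put
$$Z=([0,1]\times[2,3])\cap\bigcap_kU_k .$$

**Lemma 9.** *The families can be chosen so that:*

1. *$\dim Z\ge\gamma$, if $\gamma>0$;*
2. *$\dim Z\ge2\theta$, if $\gamma=0$ and $\theta>\frac12$;*
3. *$\dim Z\ge\theta/(1-\theta)$, if $\gamma=0$ and $\theta<\frac12$.*

*Proof.* We use the following case of [4, Example 4.6]. Suppose each interval of generation $k-1$ of a Cantor construction has length $l_{k-1}$ and contains $m_k\ge2$ intervals of generation $k$, separated by gaps $\gtrsim l_{k-1}/m_k$. Then the limit set has dimension at least
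$$\liminf_{k\to\infty}\frac{\log m_k}{\log(1/l_k)}.$$
In particular, let $0<a<1$, and let $X_k$ be the closed $1/\rho_k$-neighbourhood of an arithmetic progression of step $\sim\rho_k^{-a}$ running through a fixed unit interval. Then $\dim\bigcap_kX_k\ge a$.

(1) Give the $l$-th family the constant height $2+l/J_k$, for $1\le l\le J_k$. The section $b=0$ of $Z$ then has dimension at least $\gamma$.

(2) Let $M_k=\lceil1/r_k\rceil$ and $c_j=2+(j\bmod M_k)/M_k$. For every $c\in[2,3]$, the horizontal section of $U_k$ at height $c$ contains the $1/\rho_k$-neighbourhood of a progression of step $M_k/\lambda_k\sim\rho_k^{1-2\theta}$. So every such section of $Z$ has dimension at least $2\theta-1$. Marstrand's slicing inequality [4, Corollary 7.12] gives $\dim Z\ge 1+(2\theta-1)$.

(3) We construct nested rectangles, starting from $[0,1]\times[2,3]$ and putting $\rho_0=r_0=1$. In each generation the rectangles will have disjoint projections onto both axes.

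For each rectangle $P$ of generation $k-1$, select $m_k\sim\lambda_k/\rho_{k-1}$ indices $j$ for which the horizontal side of $P_j$ lies in that of $P$. Different rectangles $P$ receive disjoint sets of indices. Give the selected indices equally spaced heights, so that $P_j\subset P$. Since $m_kr_k\lesssim\rho_k^{2\theta-1}\ll r_{k-1}$, the vertical gaps are $\gtrsim r_{k-1}/m_k$. These $P_j$ form generation $k$. Choose the unused heights arbitrarily.

The projection of $Z$ to the $c$-axis then has dimension at least $\lim\log m_k/\log(1/r_k)=\theta/(1-\theta)$. ∎

### 4.3. A random series

Let $\mathcal G_k$ be the list of all functions that Lemma 8 provides for the $J_k$ families of stage $k$. With independent random signs, put
$$f=\sum_ka_k\sum_{g\in\mathcal G_k}\pm\,g(\cdot/k),\qquad a_k=2^{-k}k^{-d/p}J_k^{-1/2}(\rho_k/\lambda_k)^{\frac{m-1}2}\rho_k^{-d/p}.\tag{4.4}$$

**Proposition 10.** *Let $p_*<p<\infty$ and $\delta>0$, and suppose that*
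$$\gamma+\theta(1+2\delta)<m-1-\frac{2d}p-2\delta.\tag{4.5}$$
*Then almost surely $f\in L^p$, every $f_V$ is admissible, and $\dim E_\delta(f)\ge e_m+\dim Z$.*

*Proof.* By Khintchine's inequality, Minkowski's inequality in $L^{p/2}$, and (4.1), the $k$-th term of (4.4) has expected $L^p$ norm $O(2^{-k})$. So the series converges in $L^p$ almost surely.

The $k$-th term has frequencies of size $\sim\lambda_k/k\to\infty$. For bounded $t$, $B^\delta_{t,A}f$ is therefore a finite sum of means of Schwartz functions, and it is smooth in $(x,t)$. Thus every $f_V$ is admissible.

Let $\mathcal Z=\{A\in\mathcal A_m:(b,c)\in Z\}$. This compact set has dimension at least $e_m+\dim Z$. Fix $A\in\mathcal Z$ and $x\in\mathbb R^d$, and put $t_k=\lambda_k/k$. Then
$$B^\delta_{t_k,A}[g(\cdot/k)](x)=B^\delta_{\lambda_k,A}g(x/k).$$
For large $k$, (4.2) applies to $\gtrsim\lambda_k^{m-2}$ members of $\mathcal G_k$. So $B^\delta_{t_k,A}f(x)$ is a Rademacher sum whose coefficients have $\ell^2$ norm
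$$\gtrsim a_k\lambda_k^{\frac{m-2}2}(\lambda_k\rho_k)^{-\delta}\sim2^{-k}k^{-d/p}\rho_k^{\frac12\left[m-1-\frac{2d}p-2\delta-\gamma-\theta(1+2\delta)\right]}\longrightarrow\infty .$$

By the Paley–Zygmund inequality and Fatou's lemma, the event
$$\limsup_{t\to\infty}|B^\delta_{t,A}f(x)|=\infty\tag{4.6}$$
has positive probability. Changing finitely many signs changes $B^\delta_{t,A}f(x)$ by a bounded function of $t$. So (4.6) is a tail event, and it has probability one.

For $\alpha<\dim\mathcal Z$, take a nonzero $\alpha$-Frostman measure $\mu$ on $\mathcal Z$. By Fubini's theorem, almost surely (4.6) holds for $\mu$-a.e. $A$ and a.e. $x$. Hence $\dim E_\delta(f)\ge\alpha$ almost surely. Let $\alpha\uparrow\dim\mathcal Z$ along a sequence. ∎

We may also add countably many independent series (4.4), with different parameters, starting the $l$-th series at $k=l$. The expected norms remain summable, and only finitely many terms have frequencies in a given ball. Additional terms only increase the $\ell^2$ norm in the proof above. Thus one function satisfies the conclusion for countably many choices of parameters at once, and the limiting values below are attained.

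*Proof of Theorem 2.* (a) Take $m=d$. Then $e_m=0$, and the right side of (4.5) is $2\beta$. If $\beta\le\delta$, use Lemma 9(1) with $\gamma\uparrow2\beta$ and $\theta\downarrow0$. If $\beta>\delta$, use Lemma 9(3) with $\theta\uparrow2\beta/(1+2\delta)<\frac12$. In the latter case
$$\frac\theta{1-\theta}\to\frac{2\beta}{1-2(\beta-\delta)} .$$

(b) The first range of $p$ is exactly the range where $\delta(d,p)\le\min(\frac14,\frac12-\frac1p)$. There Theorem 1(b) applies for every small $\delta>0$ and gives the upper bound. For the lower bound, take $m=d$ in Lemma 9(3), with $\theta\uparrow2\delta(d,p)$ and $\delta\downarrow0$ subject to (4.5).

For $p\ge4d$, the upper bound follows from Theorem 1(a). For the lower bound take $m=2$, so that $e_m=n-2$. Let $\theta\uparrow1-2d/p$ and $\delta\downarrow0$ subject to (4.5). Use Lemma 9(2) if $p>4d$, and Lemma 9(3) if $p=4d$. In both cases we obtain dimension
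$$n-2+2\Big(1-\frac{2d}p\Big)=n-\frac{4d}p.\qquad∎$$

## 5. Proof of Theorem 3

Let $B$ be a closed ball and let $0<\varepsilon<1$. Let $X$ be the space of functions $g$ with $\widehat g\in C_c^\infty(\{||\xi|-1|<\varepsilon\})$.

**Claim.** *The pair $(0,e^{ix_1})$ lies in the closure of $\{(g,S_1^\delta g|_B):g\in X\}$ in $L^p\times C(B)$.*

Suppose not. By the Hahn–Banach theorem there are $h\in L^{p'}$ and a complex measure $\sigma$ on $B$ such that $\widehat\sigma(-e_1)\ne0$ and
$$\int g\,(K^\delta*\sigma)\,dx=\int gh\,dx\qquad(g\in X).$$
Choose a radial $\phi\in X$ with $\widehat\phi=1$ near the unit sphere. Testing with $g=\phi*g_0$ for Schwartz functions $g_0$ gives $\phi*K^\delta*\sigma=\phi*h\in L^{p'}$. Since $K^\delta-\phi*K^\delta$ is a Schwartz function, $K^\delta*\sigma\in L^{p'}$.

On the other hand, (3.1) gives, for $|\omega|=1$ and large $r$,
$$K^\delta*\sigma(r\omega)=r^{-\frac{d+1}2-\delta}\Big(\sum_\pm a^0_\pm e^{\pm ir}\widehat\sigma(\pm\omega)+O(1/r)\Big).$$
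For $\omega$ near $-e_1$, the $L^{p'}$ norm of the trigonometric sum over each period in $r$ is bounded below. The hypothesis $\delta\le\delta(d,p)$ says that $(\frac{d+1}2+\delta)p'\le d$. Hence $K^\delta*\sigma\notin L^{p'}$. This contradiction proves the claim.

Now let $0<t_0<t_1<\cdots$ be any increasing sequence. Using the claim, dilation and scalar multiplication, choose Schwartz functions $f_k$, $k\ge1$, inductively so that

- $\widehat f_k$ is supported in $\{t_{k-1}<|\xi|<t_{k+1}\}$;
- $\|f_k\|_p\le2^{-k}$;
- $|S^\delta_{t_k}f_k(x)|\ge k+\sum_{l<k}\|\widehat f_l\|_1$ for $|x|\le k$.

Let $f=\sum_kf_k\in L^p$ and $t_*=\sup_kt_k$. On $\mathbb R^d\times(0,t_*)$, the distribution $S^\delta f$ is a locally finite sum of smooth functions. Since $S^\delta_{t_k}f_l=0$ for $l>k$, we have
$$|S^\delta_{t_k}f(x)|\ge k\qquad\text{for }|x|\le k .$$

If $t_*=\infty$, then $f$ is the required everywhere divergent example. If $t_*<\infty$, then for every $x$ the continuous function $t\mapsto S_t^\delta f(x)$ on $(0,t_*)$ is unbounded near $t_*$. By the Sobolev embedding, $f\notin\mathcal C_{p,\delta}$. ∎

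## References

1. A. Carbery, J. L. Rubio de Francia and L. Vega, *Almost everywhere summability of Fourier integrals*, J. London Math. Soc. (2) **38** (1988), 513–524.
2. L. Carleson and P. Sjölin, *Oscillatory integrals and a multiplier problem for the disc*, Studia Math. **44** (1972), 287–299.
3. A. Córdoba, *The Kakeya maximal function and the spherical summation multipliers*, Amer. J. Math. **99** (1977), 1–22.
4. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.
5. L. Hörmander, *Oscillatory integrals and multipliers on $FL^p$*, Ark. Mat. **11** (1973), 1–11.
6. R. Kaufman, *On Hausdorff dimension of projections*, Mathematika **15** (1968), 153–155.
7. S. Lee and A. Seeger, *On radial Fourier multipliers and almost everywhere convergence*, J. London Math. Soc. (2) **91** (2015), 105–126; arXiv:1405.6931.
8. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
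9. J. Ryu, *On almost everywhere convergence of Bochner–Riesz means below the critical index*, arXiv:2305.01760.
10. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
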